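\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}

\title[The tree formula in higher dimension]{The tree formula for the invariant measure of a diffusion in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleandri, Colangeli and Gabrielli extended the Markov chain tree theorem to diffusions on metric graphs, and asked for a version on domains of $\R^d$. Such a formula writes the invariant density at $x$ as a superposition of the weights $\exp\int_\tau\sigma^{-2}b$ of arborescences $\tau$ rooted at $x$, with respect to a positive measure independent of the drift $b$. For reflected diffusions on a smooth bounded domain of dimension $d\geq2$, we prove that a formula valid for all drifts of class $C^k$, $k$ an integer, exists if and only if $k\geq d$. The integral in the exponent is necessarily improper. For $d\geq3$, scalar $\sigma$, smooth drifts and a simply connected domain, one random tree serves for a dense set of roots.
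\end{abstract}

\maketitle

\section{Introduction}

The invariant measure of an irreducible finite Markov chain can be read off its transition graph. By the \emph{Markov chain tree theorem} \cite{AT}, the mass of a state $x$ is proportional to the sum, over the spanning trees oriented toward $x$, of the product of the rates along the tree. These oriented trees are called \emph{arborescences}.

\smallskip

Aleandri, Colangeli and Gabrielli \cite{ACG} proved the analogous statement for a diffusion with drift $b$ and diffusion coefficient $\sigma$ on a finite metric graph. Their arborescences come from cutting the graph, and one integrates over the positions of the cuts. The drift enters only through the exponential of the line integral of $s=\sigma^{-2}b$. They proposed that on a domain $\Omega\subset\R^d$ there should likewise be a formula
\begin{equation}\label{conj}
\mu(x)=\frac1{Z\sigma^2(x)}\int\cD(d\tau_x)\,\exp\int_{\tau_x}s\,,
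\end{equation}
where the exponent pairs $s$ with the direction field of the arborescence $\tau_x$. They left open the problem of giving it a meaning.

\smallskip

We study when such a formula exists. As on a metric graph, we require $\cD$ to be a positive measure that does not depend on $b$. Without the last requirement the question would be empty.

For $d\geq2$ the literal formula is \emph{false}. No measure works if the direction field is an integrable vector field on $\Omega$, or the tangent field of a tree of finite length. More generally, whatever objects are taken as arborescences, the exponent cannot be a distribution of order $d-1$ or less in $s$ (Corollary \ref{order}). In particular it cannot be a continuous linear functional on the $C^1$ drifts considered in \cite{ACG}.

With one more derivative the formula is \emph{true}. There are measures on infinite polygonal arborescences, embedded and dense in $\Omega$, for which \eqref{conj} holds exactly, at every point and for every drift of class $C^d$. The exponent is the improper line integral along the tree. Hence the formula holds in the class $C^k$ if and only if $k\geq d$ (Theorem \ref{main}). If $d\geq3$, $\sigma$ is scalar and $\Omega$ is simply connected, then for smoother drifts the same random tree can be used for all the roots in a countable dense set. As on a graph, the root then only selects the orientation (Theorem \ref{single}).

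\smallskip

The negative result is proved by continuing the formula to imaginary drifts and magnifying it around a point. For the positive one, we multiply the invariant density by a regularized determinant, which makes it an entire function of the drift on a space of distributions. We then show that any positive entire function of this kind becomes the Laplace transform of a positive measure after multiplication by a factor independent of $x$. Finally we realize the resulting random linear functionals by trees.

\smallskip

We know of no earlier result on \eqref{conj} for $d\geq2$. Convergent discretizations, such as those of \cite{CD}, lead to approximate tree formulas. Gao, Chun and Horowitz \cite{GCH} observed that response bounds derived from the discrete theorem become uninformative in the continuum limit when $d>1$. Berestycki and Haunschmid-Sibitz \cite{BH} constructed scaling limits of planar spanning trees with drift, whose law depends on the drift. In one variable, the existence of a multiplier as above is closely related to the description of the zero sets of entire characteristic functions by Kamynin and Ostrovskii \cite{KO}.

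\smallskip

Some questions remain open. Our measures come from an existence argument: they are not canonical, and we do not claim that they are scaling limits of uniform spanning trees. On the H\"older scale we do not decide the classes $C^\kappa$ with $d-1<\kappa\leq d-\frac12$. We also do not know whether a single tree can be used in the plane.

\smallskip

Here is the plan of the paper.

In Section 2 we define the diffusions, the arborescences and the notion of a tree formula.

In Section 3 we prove the obstruction.

In Section 4 we express the invariant density through an entire function.

In Section 5 we turn this function into a Laplace transform.

In Section 6 we construct the arborescences and prove the main theorems.

\section{Diffusions and arborescences on a domain}

Throughout, $d\geq2$ and $\Omega\subset\R^d$ is a bounded connected open set with smooth boundary. The matrix $a=\sigma\sigma^T$ is fixed, smooth and positive definite on $\overline\Omega$. We write $C^\kappa$ for the space $C^\kappa(\overline\Omega;\R^d)$, a H\"older space when $\kappa$ is not an integer. The letters $c,C$ denote positive constants that may change from line to line.

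Write the drift as $b=as$. We consider the diffusion with generator
\[
L_sf=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_jf+as\cdot\nabla f\,,
\]
reflected at $\partial\Omega$ in the conormal direction. A density $u$ is stationary when
\begin{equation}\label{stat}
\int_\Omega\Big(\tfrac12\div(au)-asu\Big)\cdot\nabla f\,dx=0\,,\qquad\forall f\in C^\infty(\overline\Omega)\,,
\end{equation}
where $\div(au)_j=\sum_i\partial_i(a_{ij}u)$. For bounded measurable $s$, the solutions in $W^{1,2}(\Omega)$ are the multiples of one almost everywhere positive function \cite{DV}. We normalize it to have integral one and call it $\mu_s$. It is continuous and strictly positive on $\overline\Omega$. This follows from the H\"older estimate and the Harnack inequality \cite[Chapter 8]{GT}, applied at boundary points after flattening and even reflection. The function $\mu_0$ is smooth.

\begin{definition}
A \emph{polygonal tree} is a metric tree, each ball of which meets finitely many edges, mapped injectively into $\Omega$ so that each edge goes isometrically onto a segment. It is \emph{spanning} if its image is dense. An \emph{arborescence rooted at $x$} is a polygonal tree containing $x$ and oriented toward $x$.
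\end{definition}

A finite arborescence, or an oriented polygonal path, defines the \emph{current} $[\tau](s)=\int_\tau s\cdot v$. Here $v$ is the oriented unit tangent and the integral is with respect to length. For a general arborescence let $\tau(t)$ be the part within distance $t$ of the root, measured along the tree, and set
\begin{equation}\label{improper}
\int_\tau s:=\lim_{t\to\infty}[\tau(t)](s)\,.
\end{equation}
Let $\mathcal T^\kappa$ be the set of arborescences for which this limit exists for every $s\in C^\kappa$. It carries the $\sigma$-field generated by the root and by the maps $\tau\mapsto[\tau(t)](s)$.

\begin{definition}\label{def}
A \emph{tree formula of class $C^\kappa$} is a family $(\cD_x)_{x\in\Omega}$ of positive measures on $\mathcal T^\kappa$, measurable in $x$ and with $\cD_x$ carried by arborescences rooted at $x$, having the following property. For every $s\in C^\kappa$ there is $Z(s)\in(0,\infty)$ such that
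\begin{equation}\label{formula}
\mu_s(x)=\frac1{Z(s)}\int\cD_x(d\tau)\,\exp\int_\tau s\,,\qquad x\in\Omega\,.
\end{equation}
\end{definition}

The factor $\sigma^{-2}(x)$ in \eqref{conj} does not depend on the drift, so we have included it in $\cD_x$.

\section{An obstruction}

In this section the nature of the arborescences and the definition of the exponent are arbitrary. Let $(\cD_x)$ be a measurable family of positive measures on any measurable space. For each $s\in C_c^\infty(\Omega;\R^d)$ let $\ell_\tau(s)$ be a real measurable function of $\tau$, with $\ell_\tau(ts)=t\ell_\tau(s)$ for $t\in\R$. Assume that for each such $s$ there is $Z(s)\in(0,\infty)$ with
\begin{equation}\label{abstract}
\int e^{\ell_\tau(s)}\,\cD_x(d\tau)=Z(s)\mu_s(x)\qquad\text{for almost every }x\,.
\end{equation}
We normalize so that $Z(0)=1$. Then $\mathbb P=\int_\Omega\cD_x\,dx$ is a probability measure.

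Fix a unit vector $e$ and a nonzero function $\chi\geq0$ in $C_c^\infty(\R^d)$, and put
\[
s_{p,r}(x)=\frac1r\,\chi\Big(\frac{x-p}r\Big)\,e\,.
\]
The next theorem says that, near every point and at every small scale $r$, the arborescence carries a net current of order at least $r$ with probability bounded below.

\begin{theorem}\label{flux}
Assume \eqref{abstract} and let $p\in\Omega$. There is no sequence $r_n\to0$ along which $\ell(s_{p,r_n})\to0$ in $\mathbb P$-probability.
\end{theorem}

\begin{proof}
For $f\in C_c^\infty(\Omega)$, the function
\[
t\mapsto\int_\Omega\int\big(L_0f+t\,as\cdot\nabla f\big)(x)\,e^{t\ell_\tau(s)}\,\cD_x(d\tau)\,dx
\]
is entire, since $\ell(s)$ has all exponential moments. It vanishes for real $t$ by \eqref{stat} and \eqref{abstract}, hence for all $t$.

Suppose that a sequence $r_n$ as in the statement exists, and write $s_n=s_{p,r_n}$. Fix $t>0$ and set $u_n(x)=\int e^{it\ell_\tau(s_n)}\cD_x(d\tau)$ and $w_n=\mu_0-u_n$. Then
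\begin{equation}\label{imag}
L_0^*w_n=-it\div(as_nu_n)\,,\qquad|u_n|\leq\mu_0\,,\qquad\|w_n\|_{L^1}\leq\mathbb E\big|1-e^{it\ell(s_n)}\big|\to0\,.
\end{equation}
Apply a properly supported parametrix of the elliptic operator $L_0^*$. Its composition with the divergence is a pseudodifferential operator of order $-1>-d$, so its kernel is locally $O(|x-x'|^{1-d})$ \cite[Chapter VI]{St}. In a fixed neighborhood of $p$ we obtain
\begin{align*}
|w_n(x)|&\leq C\|w_n\|_{L^1}+Ct\int|x-x'|^{1-d}|s_n(x')|\,dx'\\
&\leq o(1)+Ct\big(1+|x-p|/r_n\big)^{1-d},
\end{align*}
with $C$ independent of $n$ and $t$.

Let $W$ be a weak-$*$ limit point of the bounded functions $\xi\mapsto w_n(p+r_n\xi)$, and let $c_0=\mu_0(p)>0$. The last estimate and \eqref{imag} give, on $\R^d$,
\begin{gather}
|W(\xi)|\leq Ct(1+|\xi|)^{1-d}\,,\qquad|c_0-W|\leq c_0\,,\label{Wb}\\
\tfrac12\sum_{i,j}a_{ij}(p)\partial_i\partial_jW=-it\div\big(a(p)e\,\chi\,(c_0-W)\big)\,.\label{We}
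\end{gather}
In linear coordinates in which $a(p)$ is the identity, $W$ is harmonic outside a ball. Its mean over a large sphere of radius $R$ is then $c_1+c_2R^{2-d}$, or $c_1+c_2\log R$ if $d=2$. The first bound in \eqref{Wb} forces $c_1=c_2=0$. The second bound says that $|W|^2\leq2c_0\Re W$. Therefore $W=0$ outside a ball.

We may thus test \eqref{We} against the linear function $\xi\mapsto e\cdot\xi$. This gives $\int\chi\,(c_0-W)=0$, which contradicts \eqref{Wb} when $Ct<c_0$.
\end{proof}

\begin{corollary}\label{order}
Formula \eqref{abstract} cannot hold if, for $\mathbb P$-almost every $\tau$, the map $\ell_\tau$ is a distribution of order at most $d-1$. In particular it cannot hold if $\ell_\tau(s)=\int s\cdot dv_\tau$ for a locally finite vector measure $v_\tau$.
\end{corollary}

\begin{proof}
A distribution of this order can be written as $\ell_\tau(s)=\sum_{|\alpha|\leq d-1}\int\partial^\alpha s\cdot d\nu_\alpha$, with Radon measures $\nu_\alpha$. Hence
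\[
\ell_\tau(s_{p,r})=\sum_{|\alpha|\leq d-1}r^{d-1-|\alpha|}\;\frac1{r^d}\int(\partial^\alpha\chi)\Big(\frac{x-p}r\Big)\,e\cdot\nu_\alpha(dx)\,.
\]
By the Lebesgue differentiation theorem, for almost every $p$ each normalized integral converges to a finite multiple of $\int\partial^\alpha\chi$. The terms with $|\alpha|<d-1$ therefore tend to zero. So do those with $|\alpha|=d-1\geq1$, because then $\int\partial^\alpha\chi=0$. By Fubini's theorem there is a point $p$ at which $\ell(s_{p,1/n})\to0$ almost surely, contradicting Theorem \ref{flux}.
\end{proof}

\section{A determinantal formula for the invariant measure}

Given $\epsilon\in(0,1)$, we use three norms on sequences:
\[
|y|^2=\sum_{j\geq1}j^{-1-\epsilon}y_j^2\,,\qquad|z|_*^2=\sum_{j\geq1}j^{1+\epsilon}z_j^2\,,\qquad\|z\|=\sup_{j\geq1}j^{-\epsilon}|z_j|\,.
\]
The first two define real Hilbert spaces $H$ and $H^*$, in duality through $z\cdot y=\sum z_jy_j$. The third is the norm of the space $E$ of complex sequences with $j^{-\epsilon}z_j\to0$. Closed balls of $H^*$ are compact in $E$.

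\begin{proposition}\label{det}
Let $d-\frac12<\kappa\leq d$. There are $\epsilon\in(0,1)$, an integer $m$, a bounded linear map $s\mapsto z(s)$ from $C^\kappa$ to $H^*$ whose coordinates are vector measures on $\overline\Omega$, and an entire map $F:E\to C(\overline\Omega;\mathbb C)$ such that:
\begin{enumerate}
\item $|F_x(z)|\leq\exp\big(C(1+\|z\|)^m\big)$ for $z\in E$ and $x\in\overline\Omega$;
\item $F_x(z)>0$ for $z\in H^*$ and $x\in\overline\Omega$;
\item for $s\in C^\kappa$, the function $x\mapsto F_x(z(s))$ is a multiple of $\mu_s$.
\end{enumerate}
\end{proposition}

The elements of $E$ will correspond to drifts that are distributions of regularity above $-\frac12$, the range familiar from \cite{FIR}. Allowing such drifts is what brings $\kappa$ down to $d$.

\begin{proof}
Choose $d-\kappa<\beta<\alpha<\frac12$, and then $\epsilon$ so small that
\begin{equation}\label{param}
\beta+d\epsilon<\alpha\,,\qquad d\epsilon<2(\kappa+\beta-d)\,.
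\end{equation}

\smallskip
\noindent\emph{Coordinates.} We use the multiwavelets of Alpert \cite{Al} on an open cube containing $\overline\Omega$. Let $V_n$ be the space of vector fields that are polynomials of degree at most $d-1$ on each dyadic subcube of generation $n$. Take an orthogonal basis of $V_0$, which we call generation $0$. For $n\geq1$, rescale a fixed orthogonal basis of $V_1\ominus V_0$ to each subcube of generation $n-1$. This gives a basis of $V_n\ominus V_{n-1}$, which we call generation $n$. Normalize all these fields in the supremum norm and list them by generation as $\psi_1,\psi_2,\dots$. If $\psi_j$ has generation $n$, then $j\asymp2^{dn}$.

Extend $s$ to the cube by a linear operator that is bounded both on $C^0$ and on $C^\kappa$. By Taylor's formula, the coefficient of $\psi_j$ in the extension is $O(j^{-\kappa/d}\|s\|_{C^\kappa})$. Thus, with uniform convergence on $\Omega$,
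\[
s=\sum_jz_j(s)\,j^{\beta/d}\psi_j\,,\qquad|z_j(s)|\leq Cj^{-(\kappa+\beta)/d}\|s\|_{C^\kappa}\,.
\]
Each $z_j$ is a measure, and $s\mapsto z(s)$ is bounded into $H^*$ by \eqref{param}.

For $z\in E$, let $s_n$ be the sum of the terms $z_jj^{\beta/d}\psi_j$ of generation $n$. Their supports have bounded overlap, so
\begin{equation}\label{sn}
\|s_n\|_\infty\leq C2^{n(\beta+d\epsilon)}\|z\|\,,\qquad\text{and}\quad\|s_n\|_\infty\leq C2^{n(\beta-d/2)}|z|_*\quad\text{if }z\in H^*.
\end{equation}

\smallskip
\noindent\emph{An integral equation.} Let $1<p<\infty$, with conjugate exponent $p'$. We use two standard facts from the $L^p$ theory of the conormal problem with smooth data \cite{Am}. First, for a vector field $\phi\in L^p$ there is a unique $K\phi\in W^{1,p}$ of integral zero with
\[
\int_\Omega\big(\tfrac12\div(aK\phi)-a\phi\big)\cdot\nabla f=0\,,\qquad\forall f\in W^{1,p'},
\]
and $K:L^p\to W^{1,p}$ is bounded. Second, for $h\in L^{p'}$ the equation $-L_0f=h-\int h\mu_0$ has a solution with vanishing conormal derivative and $\|f\|_{W^{2,p'}}\leq C\|h\|_{L^{p'}}$. For this $f$, an integration by parts gives
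\begin{equation}\label{dual}
\int_\Omega h\,K\phi=\int_\Omega a\phi\cdot\nabla f\,.
\end{equation}
For bounded $s$, equation \eqref{stat} says that $u-K(su)$ is a multiple of $\mu_0$.

The operator $u\mapsto K(s_nu)$ maps $L^p$ to $W^{1,p}$ with norm at most $C\|s_n\|_\infty$. We claim that it maps $W^{1,p}$ to $L^p$ with norm at most $C2^{-n}\|s_n\|_\infty$. Indeed, by \eqref{dual} we have $\int hK(s_nu)=\int s_n\cdot\Psi$, where $\Psi=\mathbf 1_\Omega\,u\,a\nabla f$. By H\"older's inequality and the trace theorem for $W^{1,1}(\Omega)$, the total variation of $\Psi$ on the cube is at most $C\|u\|_{W^{1,p}}\|h\|_{L^{p'}}$. For $n\geq1$ the field $s_n$ has mean zero on each subcube of generation $n-1$. The Poincar\'e inequality on these subcubes proves the claim, the case $n=0$ being immediate.

By real interpolation, the same operator maps $W^{\alpha,p}$ to $W^{1-\alpha,p}$ with norm at most $C2^{-n\alpha}\|s_n\|_\infty$. In view of \eqref{param} and \eqref{sn}, the sum $A_zu=\sum_nK(s_nu)$ converges, is linear in $z$, and satisfies
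\begin{equation}\label{Az}
\|A_z\|_{W^{\alpha,p}\to W^{1-\alpha,p}}\leq C_p\|z\|\,,\qquad1<p<\infty\,.
\end{equation}

\smallskip
\noindent\emph{The determinant.} Fix an integer $m>d/(1-2\alpha)$. The $j$-th singular value of the embedding $W^{1-\alpha,2}\subset W^{\alpha,2}$ is $O(j^{-(1-2\alpha)/d})$. Hence $A_z$ belongs to the Schatten class $S_m$ of $W^{\alpha,2}$, with norm at most $C\|z\|$.

On $S_m$ the regularized determinant $\det_m(I-A)$ is holomorphic, and it vanishes exactly when $I-A$ is not invertible. By Carleman's inequality, both $\det_m(I-A)$ and $\det_m(I-A)(I-A)^{-1}$ are bounded in norm by $C\exp(C\|A\|_{S_m}^m)$ \cite[Section XI.9]{DS}. In particular the second expression extends holomorphically across the zeros. Define
\[
D(z)=\det\nolimits_m(I-A_z)\,,\qquad F(z)=D(z)(I-A_z)^{-1}\mu_0\,.
\]
This is an entire map into $W^{\alpha,2}$, and
\[
F(z)=D(z)\sum_{k<m}A_z^k\mu_0+A_z^mF(z)\,.
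\]
We have $W^{1-\alpha,p}\subset W^{\alpha,q}$ when $0\leq\frac1p-\frac1q<\frac{1-2\alpha}d$, and $W^{\alpha,q}\subset C(\overline\Omega)$ for large $q$. So by \eqref{Az} the operator $A_z^m$ maps $W^{\alpha,2}$ to $C(\overline\Omega)$ with norm at most $C\|z\|^m$, and $\|A_z^k\mu_0\|_\infty\leq C\|z\|^k$ for $k<m$. Thus $F$ is entire with values in $C(\overline\Omega)$ and satisfies (1).

If $z\in H^*$, then $s=\sum s_n$ is a bounded real field by \eqref{sn}, and $A_zu=K(su)$. A fixed point of $A_z$ is a solution of \eqref{stat} with integral zero, so it vanishes. Hence $D$ is real and has no zeros on $H^*$. Since $D(0)=1$, it is positive there. Finally $F(z)=D(z)\mu_s$, which gives (2) and (3).
\end{proof}

\section{Positive Laplace transforms}

This section uses only properties (1) and (2) of $F$. We begin with a probability density on which differential operators of infinite order can act.

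\begin{lemma}\label{density}
Let $0<\delta<1$. There is an even, smooth probability density $g>0$ on $\R$ with $g(t)\leq C\exp(-c|t|^{1+\delta})$ and with the following property. For every $t\in\R$ there is a complex random variable $\zeta(t)$, whose law is measurable in $t$, such that
\begin{equation}\label{moments}
\mathbb E\,\zeta(t)^n=(-1)^n\frac{g^{(n)}(t)}{g(t)}\quad(n\geq0)\,,\qquad|\zeta(t)|\leq C\big((1+|t|)U\big)^\delta,
\end{equation}
where $U$ takes each integer value $n\geq1$ with probability $2^{-n}$.
\end{lemma}

\begin{proof}
Let $\varrho=(1+\delta)/2$ and $\Pi(w)=\prod_{k\geq1}(1+wk^{-1/\varrho})$. Classically, $|\Pi(w)|\leq\exp(C|w|^\varrho)$, and $\log\Pi(w)\sim\pi w^\varrho/\sin\pi\varrho$ at infinity, uniformly in closed sectors that omit the negative axis \cite[Chapter 4]{Bo}. Choose $\pi/(2\varrho)<\vartheta<\pi$ and let
\[
g(t)=c\,\Pi(e^{i\vartheta}t^2)\,\Pi(e^{-i\vartheta}t^2)\,.
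\]
This entire function is even and positive on $\R$. As $\cos\varrho\vartheta<0$, we have $\log g(t)\sim-c'|t|^{1+\delta}$ on $\R$ with $c'>0$, so $g$ can be normalized.

On a disc of radius $2c(1+|t|)$ around a real $t$, with $c$ small, $g$ has no zeros and $|\log g|\leq C(1+|t|)^{1+\delta}$. Put $B=(1+|t|)^\delta$. Using Cauchy's estimate for $\log g$ when $|h|\leq c(1+|t|)$, and the growth bounds otherwise, we get
\[
|g(t+h)|\leq g(t)\exp\big(CB|h|+C|h|^{1+\delta}\big)\,,\qquad h\in\mathbb C\,.
\]
Let $m_n=(-1)^ng^{(n)}(t)/g(t)$. Cauchy's estimate on the circle $|h|=n^{1-\delta}/B$ gives $|m_n|\leq(C_0Bn^\delta)^n$ for $n\geq1$.

Set $R_n=4C_0Bn^\delta$. Given $U=n$, let $\zeta(t)=R_ne^{i\Theta}$, where $\Theta\in[0,2\pi)$ has density
\[
\frac1{2\pi}\big(1+2^{n+1}m_nR_n^{-n}\cos n\theta\big)\geq0\,.
\]
For $k\geq1$, the conditional expectation of $\zeta(t)^k$ is $2^nm_n$ if $k=n$ and zero otherwise. This proves \eqref{moments}.
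\end{proof}

Representing given moments by a probability measure on the complex plane is a known device, see \cite{Sa}. Here it lets us estimate all the coordinates at once in a supremum norm.

\begin{proposition}\label{laplace}
Let $F:E\to C(\overline\Omega;\mathbb C)$ be entire and satisfy (1) and (2) of Proposition \ref{det}. There are a function $Y:H^*\to(0,\infty)$ and positive measures $\mathcal M_x$ on $H$, measurable in $x$, such that
\[
\int_He^{z\cdot y}\,\mathcal M_x(dy)=Y(z)F_x(z)\,,\qquad z\in H^*,\ x\in\overline\Omega\,.
\]
\end{proposition}

\begin{proof}
All the estimates below are uniform in $x$.

\smallskip
\noindent\emph{A signed solution.} Take $g$ from Lemma \ref{density} with $\delta=\min\{\epsilon/8,1/(4m)\}$. Let $\gamma$ be the law of an independent sequence with density $g$. Since $|y|\leq C\sup_jj^{-\epsilon/4}|y_j|$, a union bound gives $\gamma(|y|>t)\leq C\exp(-ct^{1+\delta})$. So $\gamma$ is carried by $H$, and $G(z)=\int e^{z\cdot y}\gamma(dy)$ is bounded on the balls of $H^*$. By symmetry $G\geq1$.

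For $y\in H$ let $\zeta(y)$ have independent coordinates $\zeta_j$ distributed as $\zeta(y_j)$, with associated variables $U_j$. The variable $U_*=\sup_jU_j/j\geq1$ has an exponential tail. Suppose that $|y_j|\leq Bj^3$ for all $j$, with $B\geq1$. This always holds for $B=1+|y|$, because $|y_j|\leq j|y|$. By \eqref{moments},
\begin{equation}\label{zeta}
j^{-\epsilon}|\zeta_j|\leq Cj^{-\epsilon/2}(BU_*)^\delta\,,\qquad(1+\|\zeta(y)\|)^m\leq C\big(\sqrt B+\sqrt{U_*}\big)\,.
\end{equation}
We can therefore define $\rho_x(y)=\Re\mathbb EF_x(\zeta(y))$, and
\begin{equation}\label{rho}
|\rho_x(y)|\leq e^{C\sqrt B}\,.
\end{equation}

Let $\pi_n$ be the projection on the first $2^n$ coordinates and $H_n$ its range. Let $\gamma_n$ be the marginal of $\gamma$ on $H_n$, with density $g_n(y)=\prod_{j\leq2^n}g(y_j)$. For $u\in H_n$ write $(u,y)=u+(I-\pi_n)y$. We claim that for $z\in H_n$
\begin{equation}\label{partial}
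\int e^{z\cdot u}\rho_x(u,y)\,\gamma_n(du)=G(z)\,\Re\mathbb EF_x\big(z+(I-\pi_n)\zeta(y)\big)\,.
\end{equation}
Condition on $\zeta_j$ for $j>2^n$, and expand $F_x$ in a power series in the first $2^n$ variables. For a monomial, the identity follows from \eqref{moments} and integration by parts. By Cauchy's inequalities the series of absolute values is at most $C_n\exp(C(1+2\|\zeta\|)^m)$, so \eqref{zeta} justifies summing term by term. This proves \eqref{partial}.

Fix a finitely supported $z$, integrate \eqref{partial} in $\gamma(dy)$ and let $n\to\infty$. By \eqref{zeta} and dominated convergence,
\begin{equation}\label{signed}
\int e^{z\cdot y}\rho_x(y)\,\gamma(dy)=G(z)F_x(z)\,.
\end{equation}
By continuity this holds on all of $H^*$.

\smallskip
\noindent\emph{A mixture of Gaussians.} We shall make $\rho_x\gamma$ positive by a convolution. In what follows $\Lambda:[1,\infty)\to[1,\infty)$ is a nondecreasing function, large enough for the estimates in which it appears. It depends only on $F$ and $g$. Take a large $n_0\geq\Lambda(1)$ and a nondecreasing sequence $(M_n)_{n\geq n_0}$ such that
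\[
M_n\geq1\,,\qquad M_n\to\infty\,,\qquad M_{n+1}\leq2M_n\,,\qquad\Lambda(M_n)\leq n\,.
\]
Put $T_n=4^n$. Let $Q_n$ be the measure on $H_n\subset H$ with density
\[
q_n(u)=\exp\big(-M_nT_n-M_n|u|^2/T_n\big)
\]
with respect to $\prod_{j\leq2^n}du_j$, and let $Q=\sum_{n\geq n_0}Q_n$. From $R|u|\leq R^2T_n/2+|u|^2/(2T_n)$ we get
\[
\int e^{R|u|}\,Q_n(du)\leq\exp\big((R^2/2-M_n)4^n+Cn2^n\big)\,.
\]
Thus $Q$ has all exponential moments. By \eqref{signed}, the signed measure $\mathcal M_x=(\rho_x\gamma)*Q$ satisfies the required identity with $Y(z)=G(z)\int e^{z\cdot u}Q(du)$. Its density with respect to $\gamma$ is $\sum_{n\geq n_0}f_n$, where
\[
f_n(y)=\frac1{g_n(y)}\int q_n(\pi_ny-u)\,\rho_x(u,y)\,\gamma_n(du)\,.
\]
It remains to prove that this sum is nonnegative.

Fix $y\in H$. Let $N\geq n_0$ be the least index such that $|\pi_ny|\leq8T_n$ for all $n\geq N$. If $2^{k-1}<j\leq2^k$ with $k>N$, then $|y_j|\leq j|\pi_ky|\leq8j4^k$. Hence
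\begin{equation}\label{tail}
|y_j|\leq32j^3\qquad\text{for }j>2^N.
\end{equation}

\smallskip
\noindent\emph{The terms $n\geq N$ are positive.} Expanding the square in $q_n$, we have $g_n(y)f_n(y)=q_n(\pi_ny)I_n$, where
\[
I_n=\int e^{z\cdot u-M_n|u|^2/T_n}\rho_x(u,y)\,\gamma_n(du)
\]
and $z\in H_n$ satisfies $|z|_*=2M_n|\pi_ny|/T_n\leq16M_n$. By \eqref{tail}, the bound \eqref{rho} applies to $(u,y)$ with $B=32+|u|$. Dropping the quadratic term from the exponent therefore changes $I_n$ by at most $\Lambda(M_n)/T_n$. What remains is the left hand side of \eqref{partial}.

By \eqref{tail} and the first bound in \eqref{zeta}, $\|(I-\pi_n)\zeta(y)\|\leq C2^{-n\epsilon/2}U_*^\delta$. By (1) and Cauchy's estimate for the derivative of $F$, the right hand side of \eqref{partial} then differs from $G(z)F_x(z)$ by at most $\Lambda(M_n)2^{-n\epsilon/2}$. Finally $G(z)F_x(z)\geq1/\Lambda(M_n)$, by (2) and the compactness in $E$ of the balls of $H^*$. For $n_0$ large we conclude that
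\begin{equation}\label{good}
I_n\geq\frac1n-\frac n{4^n}-\frac n{2^{n\epsilon/2}}\geq\frac1{2n}\,,\qquad n\geq N\,.
\end{equation}

\smallskip
\noindent\emph{The term $N$ dominates the earlier ones.} Suppose that $N>n_0$. Write $M=M_N$, $T=T_N$ and $|\pi_Ny|=tT$. The minimality of $N$ gives $2<t\leq8$. For $n<N$ we have $M_n/T_n\geq2M/T$, so
\[
q_n(\pi_ny-u)\leq e^{-2M|\pi_ny-u|^2/T}\leq\exp\big(2MTt^2-4Mt|\pi_ny|+32M|u|\big)\,.
\]
Since $g(r)\leq\Lambda(M)e^{-32M|r|}$ for all real $r$, and the norm of $H$ is at most the $\ell^1$ norm,
\[
\frac{g_N(y)}{g_n(y)}\leq\Lambda(M)^{2^N}\exp\big(-4Mt\,|\pi_Ny-\pi_ny|\big)\,.
\]
The bound \eqref{rho} applies to $(u,y)$ with $B=32+|u|+8T$. Combining these three estimates with $|\pi_ny|+|\pi_Ny-\pi_ny|\geq tT$, we get
\[
g_N(y)|f_n(y)|\leq\Lambda(M)^{2^N+1}\,e^{C2^N}e^{-2MTt^2}\,.
\]
On the other hand, $g_N(y)f_N(y)\geq e^{-MT(1+t^2)}/(2N)$ by \eqref{good}. As $t>2$,
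\[
\frac1{f_N(y)}\sum_{n_0\leq n<N}|f_n(y)|\leq2N^{2^N+3}\exp\big(C2^N-3\cdot4^N\big)\,.
\]
This is less than one if $n_0$ is large. Hence $\sum_nf_n(y)\geq0$.
\end{proof}

\section{The representation by arborescences}

We now realize linear functionals by trees. For $\kappa\geq1$ let $\mathcal B^\kappa$ be the closure, in the dual of $C^\kappa$, of the finite sums $\sum w_i\delta_{p_i}$ with $w_i\in\R^d$ and $p_i\in\Omega$. It is separable and contains all finite vector measures on $\overline\Omega$. In this section $\|\cdot\|$ denotes its norm.

A finite arborescence is \emph{pointed} if it has a unique point farthest from the root along the tree. We call this point the \emph{tip}, the arc from the root to it the \emph{trunk}, and the length of the trunk the \emph{height}.

\begin{lemma}\label{grow}
Let $\tau$ be a pointed arborescence with root $x$ and height $h$, and let $\ell\in\mathcal B^\kappa$ satisfy $\|[\tau]-\ell\|<\eta$. Let $\Gamma_0\subset\Omega$ be a simple polygonal arc, possibly a single point, that starts at the tip and meets $\tau$ nowhere else. Then there is a pointed arborescence $\tau'$, $\eta$-dense in $\Omega$ and of height at least $h+1$, whose trunk contains $\Gamma_0$ and which satisfies
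\[
\tau'(h)=\tau\,,\qquad\|[\tau']-\ell\|<\eta/2\,,\qquad\sup_{t\geq h}\|[\tau'(t)]-\ell\|<2\eta\,.
\]
If the vertices of $\tau$ and $\Gamma_0$ lie in $x+\mathbb K^d$ for a subfield $\mathbb K$ of $\R$, those of $\tau'$ can be taken there too.
\end{lemma}

\begin{proof}
Let $\theta=\eta/20$. Choose $\nu=\sum_{i\leq I}w_i\delta_{p_i}$ with $\|[\tau]+\nu-\ell\|<\theta$. Adding terms with $w_i=0$, we may assume that the $p_i$ are $\eta/2$-dense. Choose an integer $L$ with $\sum|w_i|/L<\theta$.

The complement in $\Omega$ of a finite polygonal tree is open, dense and connected, and it can be entered from any leaf. We can therefore prolong $\Gamma_0$ to a simple polygonal arc $\Gamma$ of length at least one, meeting $\tau$ only at the tip, which makes $L$ successive tours, each passing as close as we wish to $p_1,\dots,p_I$. Place on $\Gamma$ an atom of weight $w_i/L$ at each passage near $p_i$. Next divide $\Gamma$ into very short segments. Place on each of them an atom whose weight is the displacement along the segment, directed away from the root. These last atoms cancel, up to $\theta$, the current of every initial part of $\Gamma$ oriented toward the root.

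For $t\geq h$, consider the current of $(\tau\cup\Gamma)(t)$ plus the atoms that it carries. It lies within $3\theta$ of $[\tau]+\lambda\nu$, where $\lambda\in[0,1]$ is the fraction of completed tours. After an arbitrarily small perturbation, the atoms $w\delta_q$ sit at distinct interior points of edges, with $|w|<\theta$ and $w$ not parallel to the edge.

Replace each atom by a comb of $n$ parallel segments $[q'-w/n,q']$, whose feet $q'$ are distinct points of the edge within $1/n$ of $q$. Oriented toward its feet, the comb has length $|w|$, and its current tends to $w\delta_q$ as $n\to\infty$. For large $n$ the result is a pointed arborescence $\tau'$ whose trunk ends with $\Gamma$, and for each $t$ at most one comb is only partly contained in $\tau'(t)$. So $[\tau'(t)]$ lies within $6\theta$ of $[\tau]+\lambda\nu$. Since $\|[\tau]+\lambda\nu-\ell\|\leq(1-\lambda)\eta+\theta$, both estimates follow. All the points can be chosen in $x+\mathbb K^d$ and all the weights in $\mathbb K^d$.
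\end{proof}

\begin{theorem}\label{main}
Let $d\geq2$. There is no tree formula of class $C^\kappa$ for $\kappa\leq d-1$. For $\kappa>d-\frac12$ there is one, carried by spanning arborescences. In particular, for an integer $k\geq0$, a tree formula of class $C^k$ exists if and only if $k\geq d$.
\end{theorem}

\begin{proof}
Let $\kappa\leq d-1$ and $\tau\in\mathcal T^\kappa$. By the Banach--Steinhaus theorem, the limit \eqref{improper} is a continuous linear functional on $C^{d-1}$. Corollary \ref{order} then excludes \eqref{formula}.

For the existence we may assume that $\kappa\leq d$. Take $F$ and $z(\cdot)$ from Proposition \ref{det}, and $\mathcal M_x$ from Proposition \ref{laplace}. The formula $\ell_y(s)=z(s)\cdot y$ defines a bounded linear map $y\mapsto\ell_y$ from $H$ to $\mathcal B^\kappa$. The two propositions give
\begin{equation}\label{currents}
\int e^{\ell_y(s)}\,\mathcal M_x(dy)=Z(s)\mu_s(x)\,,\qquad s\in C^\kappa,\ x\in\Omega\,,
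\end{equation}
with $0<Z(s)<\infty$.

Given $x\in\Omega$ and $\ell\in\mathcal B^\kappa$, start from $\tau_0=\{x\}$. Obtain $\tau_{n+1}$ from $\tau_n$ by Lemma \ref{grow}, with $\eta=2^{-n}(1+\|\ell\|)$, $\mathbb K=\mathbb Q$ and $\Gamma_0$ a single point. The union $\tau$ of the $\tau_n$ is a spanning arborescence rooted at $x$, and $[\tau(t)]\to\ell$ in norm. To make $\tau$ a measurable function of $(x,\ell)$, enumerate the finite trees with rational vertices, and take at each step the first one whose translate by $x$ satisfies the conclusions of the lemma.

Let $\cD_x$ be the image of $\mathcal M_x$ under $y\mapsto\ell_y\mapsto\tau$. Then \eqref{currents} becomes \eqref{formula}.
\end{proof}

\subsection{One tree for many roots}

On a graph, the arborescences with different roots are orientations of the same trees. We recover this feature for $d\geq3$. A polygonal tree has zero volume, so we work with a countable dense set of roots, which determines the continuous function $\mu_s$. We write $\tau_x$ for the tree $\tau$ oriented toward $x\in\tau$.

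\begin{theorem}\label{single}
Suppose that $d\geq3$, that $\Omega$ is simply connected and that $a=\sigma^2I$ with $\sigma$ scalar. There are a countable dense set $S\subset\Omega$ and a probability measure $\cD$ on the polygonal trees containing $S$, both independent of the drift, such that
\[
\mu_s(x)=\frac1{Z(s)\,\sigma^2(x)}\int\cD(d\tau)\,\exp\int_{\tau_x}s\,,\qquad x\in S,\ s\in C^{3d},
\]
where $Z(s)\in(0,\infty)$ is a normalization constant.
\end{theorem}

\begin{proof}
\emph{The laws of the currents.} Let $\mathcal H$ be the dual of $W^{2d,2}(\Omega;\R^d)$. It contains $\mathcal B^d$ by the Sobolev embedding. Let $\mathcal N$ be the centered Gaussian measure with Cameron--Martin space $\mathcal H$. The embedding $W^{3d,2}\subset W^{2d,2}$ is Hilbert--Schmidt, so $\mathcal N$ is carried by the dual of $W^{3d,2}$, which is contained in $\mathcal B^{3d}$.

Take $\kappa=d$ in \eqref{currents}. Normalize the image of $\mathcal M_x$ in $\mathcal B^d$, and let $P_x$ be its convolution with $\mathcal N$. Then $P_x\ll\mathcal N$ by the Cameron--Martin theorem. Since $\mu_0$ is proportional to $\sigma^{-2}$, we have, with a new $Z$,
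\begin{equation}\label{Px}
\int e^{\ell(s)}P_x(d\ell)=Z(s)\,\sigma^2(x)\mu_s(x)\,,\qquad s\in C^{3d}.
\end{equation}
For $s=\nabla V$, the function $\sigma^2\mu_s$ is proportional to $e^{2V}$. By uniqueness of Laplace transforms,
\begin{equation}\label{gauge}
\text{the law of }\big(\ell(\nabla V)-2V(x)\big)_{V\in C^\infty(\overline\Omega)}\text{ under }P_x\text{ does not depend on }x\,.
\end{equation}

Let $\mathcal K\subset\mathcal H$ be the annihilator of the gradients. The currents of closed polygonal paths through a given point form a subgroup of $\mathcal K$. Running many times around a small square, we see that the closure of this subgroup contains every real multiple of each functional $s\mapsto(\partial_is_j-\partial_js_i)(p)$. As $\Omega$ is simply connected, these functionals span a dense subspace of $\mathcal K$. So the subgroup is dense in $\mathcal K$.

\smallskip
\noindent\emph{The tree.} Let $S=\{x_0,x_1,\dots\}$ be a dense sequence whose coordinates are algebraically independent over $\mathbb Q$. Let $\mathbb K_n$ be the countable field generated by the coordinates of $x_0,\dots,x_n$. Sample $\ell$ from $P_{x_0}$. Starting from $\tau_0=\{x_0\}$, we construct random pointed arborescences $\tau_n$ with vertices in $\mathbb K_n^d$. Note that $\tau_n$ takes countably many values and cannot contain $x_{n+1}$.

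Let $\mathcal A(\tau_n)$ be the countable set of simple polygonal arcs from $x_0$ to $x_{n+1}$, with vertices in $\mathbb K_{n+1}^d$, that follow the whole trunk of $\tau_n$ and then avoid $\tau_n$. We claim that, using additional randomness, one can choose $\Gamma\in\mathcal A(\tau_n)$ so that
\begin{equation}\label{couple}
\ell+2[\Gamma]\quad\text{has law }P_{x_{n+1}}\,.
\end{equation}
Granting this, obtain $\tau_{n+1}$ from Lemma \ref{grow} as in the previous proof, with $\mathbb K=\mathbb K_{n+1}$ and with $\Gamma_0$ the part of $\Gamma$ beyond the tip. Let $\tau$ be the union of the $\tau_n$, and let $\cD$ be its law. We have $\int_{\tau_{x_0}}s=\ell(s)$.

Moving the root from $x_0$ to $x_{n+1}$ reverses only the arc $\Gamma$. All but finitely many edges lie beyond $x_{n+1}$, so the large balls around the two roots are the same sets, up to a shift of the radius. Hence $\int_{\tau_{x_{n+1}}}s=\ell(s)+2[\Gamma](s)$, and the theorem follows from \eqref{couple} and \eqref{Px}.

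\smallskip
\noindent\emph{Proof of the claim.} We use an exhaustion argument of the kind used for shift-couplings \cite{Th}. Fix a polygonal path $\Gamma_*$ from $x_0$ to $x_{n+1}$ and put $h_\Gamma=2[\Gamma]-2[\Gamma_*]\in\mathcal K$. Since $d\geq3$, any polygonal path from the tip to $x_{n+1}$ can be made simple, and disjoint from $\tau_n$ except at the tip, by subdividing it and moving its intermediate vertices to generic rational points nearby. Therefore the $h_\Gamma$ with $\Gamma\in\mathcal A(\tau_n)$ are dense in $\mathcal K$.

Let $P=P_{x_0}$, and let $P'$ be the translate of $P_{x_{n+1}}$ by $-2[\Gamma_*]$. Both are absolutely continuous with respect to $\mathcal N$. By \eqref{gauge} they agree on the $\sigma$-field $\mathcal G$ generated by the variables $\ell(\nabla V)$. Split $P=\sum_\omega\nu_\omega$ according to the value $\omega$ of $\tau_n$, and enumerate the pairs $(\omega,\Gamma)$ with $\Gamma\in\mathcal A(\omega)$. For each pair in turn, remove from what is left of $\nu_\omega$ the largest measure $\nu_{\omega,\Gamma}$ whose translate by $h_\Gamma$ is dominated by what is left of $P'$. Remove that translate from $P'$.

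Let $\widetilde\nu_\omega$ and $\widetilde P'$ be the final remainders, and let $\widetilde P=\sum_\omega\widetilde\nu_\omega$. Translations by $\mathcal K$ preserve the sets of $\mathcal G$, so $\widetilde P$ and $\widetilde P'$ agree on $\mathcal G$. By construction, the translate of $\widetilde\nu_\omega$ by $h$ is singular to $\widetilde P'$ for a dense set of $h\in\mathcal K$. On measures absolutely continuous with respect to $\mathcal N$, translation by $h\in\mathcal H$ is continuous in total variation. So every translate of $\widetilde P$ by an element of $\mathcal K$ is singular to $\widetilde P'$.

Let $A$ be the union of the translates of $\{d\widetilde P/d\mathcal N>0\}$ by a countable dense subgroup of $\mathcal K$. Then $A$ carries $\widetilde P$, and $\widetilde P'(A)=0$. Write $\mathcal N$ as a product of standard Gaussians along orthonormal bases of $\mathcal K$ and of its orthogonal complement. Up to null sets, the second group of coordinates generates $\mathcal G$, and $A$ is invariant under $\mathcal K$, again by continuity. By Kolmogorov's zero--one law in the first group of coordinates, $A$ agrees $\mathcal N$-almost everywhere with a set of $\mathcal G$. Thus $\widetilde P(A)=\widetilde P'(A)=0$, and both remainders vanish.

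On the event $\tau_n=\omega$, choose $\Gamma$ with probability $(d\nu_{\omega,\Gamma}/d\nu_\omega)(\ell)$. Then $\ell+h_\Gamma$ has law $P'$, which is \eqref{couple}.
\end{proof}

\end{document}
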